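\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,a4wide,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\upshape}
\newtheorem{remarks}[theorem]{Remarks}}
\numberwithin{equation}{section}

\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cu}[1]{\langle #1 \rangle}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}
\newcommand{\sh}{$^*$-ho\-mo\-mor\-phism}

\newenvironment{proof}[1][Proof:]
{\begin{trivlist}\item[]\textbf{#1} }
{\hbox{}\nobreak\hfill\quad\hbox{$\square$}\end{trivlist}}

\begin{document}

\title{A short route to the Jiang--Su algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
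We give a short proof of R\o rdam and Winter's characterizations of the Jiang--Su algebra $\cZ$ among strongly self-absorbing \Cs s. All of them are reduced to one statement: such an algebra is isomorphic to $\cZ$ as soon as it has approximate representations of relatively prime dimensions. The argument includes short proofs of the R\o rdam--Winter embedding criterion for dimension-drop \Cs s and of Winter's theorem that strongly self-absorbing \Cs s are $\cZ$-stable.
\end{abstract}

\section{Introduction}

Much of Elliott's classification program is organized around tensorial absorption of strongly self-absorbing \Cs s. Following Toms and Winter, \cite{TW}, a separable unital \Cs{} $\D \ne \C$ is called \emph{strongly self-absorbing} if the first factor embedding $\D \to \D \otimes \D$ is approximately unitarily equivalent to an isomorphism. The Jiang--Su algebra $\cZ$ of \cite{JS} is an example. It is defined by an elaborate inductive limit, and one would like to be able to recognize it from its properties.

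R\o rdam and Winter showed in \cite{RW} how to do this. Their main theorem, \cite[Theorem~5.5]{RW}, says that $\cZ$ is the only strongly self-absorbing \Cs{} which has stable rank one, whose unit is almost divisible in the Cuntz semigroup, and which is absorbed by all UHF algebras. It has two companions. In \cite[Corollary~6.8]{RW}, stable rank one and divisibility are traded for finiteness and almost unperforation. In \cite[Theorem~7.6]{RW}, the conditions are finite decomposition rank and $KK$-equivalence to $\C$. We prove all three results here (Theorems~\ref{thm:main} and~\ref{thm:dr}). The statements are known; our contribution is the proof.

As in \cite{RW}, one has to show that $\D$ absorbs $\cZ$ and that $\cZ$ absorbs $\D$. Let us recall how this has been done so far.

For the first half, R\o rdam and Winter use their regularity hypotheses to find an order zero map $M_n \to \D$ whose defect from being unital fits under its first corner. They then show, in \cite[Proposition~5.1]{RW}, that such a map yields a unital \sh{} from the dimension-drop \Cs{} $Z_{n,n+1}$. This step is a long construction of two commuting order zero maps. Sato, \cite[Proposition~2.1]{Sato}, gave another proof, by computing the irreducible representations of a universal \Cs. Winter, \cite{W:ssa}, building on work of Dadarlat and R\o rdam, \cite{DR}, later removed the regularity hypotheses. He compares elementary tensors, merges many commuting order zero maps on $M_2$ inside a universal \Cs, passes to $M_{2^k}$, and finally applies \cite[Proposition~5.1]{RW}. His theorem is also contained in the recent, far more general, result of \cite{OAI} on tensor powers of \Cs s without characters. That proof uses the same proposition, established by the original method, together with the absorption theorem of Dadarlat and Toms, \cite{DT}.

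For the second half, \cite[Theorem~5.5]{RW} relies on the theorem of \cite{HRW} on $C(X)$-algebras with $\D$-stable fibres, and on an embedding of $Z_{2^\infty,3^\infty}$ into $\cZ$. The version with decomposition rank relies on the classification theorem of \cite{W:loc}. It can nowadays also be deduced from Schafhauser's \cite[Theorem~C]{Sch}, which rests on the classification of \sh s.

Our proof of the first half has two steps. To obtain a map from $Z_{n,n+1}$ we do not look for generators at all. We write that algebra as the sum of a subalgebra and an ideal, on each of which the map is evident. To obtain the required order zero map we use one explicit \sh{} from the unitized cone over $M_n$ into its tensor square. Each application of it halves the number of copies of the first corner that are needed to dominate the defect, and the verification is one line. For the second half we join two approximate representations of $\D$ by a path of unitaries, which maps $\D$ approximately into a dimension-drop \Cs. The approximate representations come directly from UHF algebras, or from a Fredholm module of index one. No cancellation theorem, dimension function, presentation of $Z_{n,n+1}$ by generators and relations, or permanence theorem for $C(X)$-algebras is used. Nor is any classification theorem, apart from what goes into the basic facts on $\cZ$ recalled in Theorem~\ref{thm:JS}. No result from \cite{RW} or \cite{W:ssa} is assumed.

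Several ideas are borrowed. Making the defect small by passing to tensor powers, and using the flip to compare elementary tensors, is the strategy of \cite{DR} and \cite{W:ssa}. The map in Lemma~\ref{lm:doubling} is an explicit variant, for two factors, of the merging procedure in \cite[Section~2]{W:ssa}. The picture behind it, with the defect near the origin and the dominating elements along the axes, also appears in \cite{OAI}, for $M_2$ and a cube. Further attributions are made where they are needed.

Section~\ref{sec:background} collects the facts that we quote. Section~\ref{sec:gluing} contains the embedding criterion for dimension-drop \Cs s, and Section~\ref{sec:doubling} the proof of $\cZ$-stability. The main theorem is proved in Section~\ref{sec:main}, and the version with decomposition rank in Section~\ref{sec:dr}.

\section{Some background results}
\label{sec:background}

Tensor products are minimal, and we write $A_\infty = \ell^\infty(A)/c_0(A)$. For the following proposition see \cite[Sections~1 and~2]{TW}; part (iii) is also \cite[Theorem~7.2.2]{R:book}.

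\begin{proposition}[Toms--Winter, \cite{TW}] \label{prop:TW}
Let $\D$ be a strongly self-absorbing \Cs.
\begin{enumerate}
\item[{\rm (i)}] $\D$ is simple and infinite dimensional, and $\D \cong \D \otimes \D \cong \D^{\otimes \infty}$.
\item[{\rm (ii)}] The flip automorphism of $\D \otimes \D$ is approximately inner.
\item[{\rm (iii)}] If $A$ is a separable unital \Cs{} and there is a unital \sh{} $\D \to A_\infty \cap A'$, then $A \otimes \D \cong A$.
\end{enumerate}
\end{proposition}

\begin{corollary} \label{cor:absorb}
If $\D$ and $\D_0$ are strongly self-absorbing and there is a unital \sh{} $\D_0 \to \D_\infty$, then $\D \otimes \D_0 \cong \D$.
\end{corollary}

\begin{proof}
Let $\theta_k \colon \D \to \D^{\otimes \infty} \cong \D$ be the embedding onto the $k$th factor. Then $(x_k) \mapsto (\theta_k(x_k))$ is a unital \sh{} $\D_\infty \to \D_\infty \cap \D'$, and Proposition~\ref{prop:TW}(iii) applies.
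\end{proof}

\noindent For natural numbers $p$ and $q$, the \emph{dimension-drop \Cs} $Z_{p,q}$ consists of the functions $f \in C([0,1], M_p \otimes M_q)$ with $f(0) \in M_p \otimes 1$ and $f(1) \in 1 \otimes M_q$. It is \emph{prime} if $p$ and $q$ are relatively prime.

\begin{theorem}[Jiang--Su, \cite{JS}] \label{thm:JS}
The \Cs{} $\cZ$ is the closure of an increasing union of unital sub-\Cs s $A_k \cong Z_{p_k,q_k}$, where each $Z_{p_k,q_k}$ is prime and $p_k,q_k \to \infty$. It is strongly self-absorbing (cf.\ \cite[Examples~1.14]{TW}).
\end{theorem}

\noindent The next lemma is folklore. It is the homotopy that underlies the connecting maps of \cite{JS}.

\begin{lemma} \label{lm:larger}
Let $p$ and $q$ be relatively prime. There is a unital \sh{} $Z_{p,q} \to Z_{r,s}$ whenever $r,s \ge pq$. In particular, there is a unital \sh{} $Z_{p,q} \to \cZ$.
\end{lemma}

\begin{proof}
Let $\rho_0$ and $\rho_1$ be the irreducible representations of $Z_{p,q}$ at the two end-points, of dimensions $p$ and $q$. Every integer $N \ge pq$ is of the form $ap+bq$ with integers $a,b \ge 0$. Hence there are unital representations $\lambda \colon Z_{p,q} \to M_r$ and $\lambda' \colon Z_{p,q} \to M_s$ that are direct sums of copies of $\rho_0$ and $\rho_1$. The representations $\lambda \otimes 1_s$ and $1_r \otimes \lambda'$ have the same dimension, so their pairs of multiplicities differ by an integer multiple of $(q,-p)$. The point evaluations form a homotopy from $q$ copies of $\rho_0$ to $p$ copies of $\rho_1$, and unitarily equivalent finite dimensional representations are homotopic. Thus $\lambda \otimes 1_s$ is homotopic to $1_r \otimes \lambda'$. A homotopy between them is a unital \sh{} into $Z_{r,s}$. The last claim follows from Theorem~\ref{thm:JS}.
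\end{proof}

\noindent We write $\precsim$ for Cuntz comparison, and $\cu{a}$ for the class of a positive element $a$ in the Cuntz semigroup $W(A)$. Recall that $a \le b$ implies $a \precsim b$, that $\cu{a^2} = \cu{a}$, that $\cu{a+b} = \cu{a}+\cu{b}$ when $ab=0$, and that approximately unitarily equivalent elements have the same class. We need three more elementary facts about positive elements $a,b,e$ in $A$, the last of which is from \cite[Proposition~2.4]{R:UHF}.
\begin{itemize}
\item[(C1)] If $\cu{a} \le m \cu{b}$, then $\cu{a \otimes e} \le m \cu{b \otimes e}$ in $W(A \otimes A)$.
\item[(C2)] If $A$ is simple and unital and $b \ne 0$, then $\cu{a} \le \cu{1} \le m \cu{b}$ for some $m$.
\item[(C3)] If $a \precsim b$ and $\ep > 0$, then there is $v \in A$ with $v^*v = (a-\ep)_+$ and $vv^* \in \overline{bAb}$.
\end{itemize}

\section{Mapping a dimension-drop \Cs{} into a unital \Cs}
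\label{sec:gluing}

In this section and the next we fix $n \ge 2$ and let
$$E = \{ f \in C([0,1],M_n) \mid f(0) \in \C 1 \}$$
be the unitization of the cone $C_0((0,1],M_n)$. Scalar functions are regarded as elements of $E$, and $\iota$ is the function $\iota(t)=t$. The matrix units $e_{ij}$ are indexed by $1,\dots,n$ in $M_n$ and by $0,1,\dots,n$ in $M_{n+1}$.

The following is the implication (iii) $\Rightarrow$ (iv) of \cite[Proposition~5.1]{RW}, with the order zero map $y \mapsto \pi(\iota y)$ replaced by the \sh{} $\pi$. The partial isometries $w_i$ below are implicit in the original proof. Defining a map on an extension from compatible maps on an ideal and on a subalgebra is a familiar device, see \cite{ELP}.

\begin{proposition} \label{prop:gluing}
Let $A$ be a unital \Cs, let $\pi \colon E \to A$ be a unital \sh, and suppose that $v \in A$ satisfies
$$v^*v = \pi(1-\iota), \qquad \pi(\iota e_{11})v = v.$$
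Then there is a unital \sh{} $Z_{n+1,n} \to A$.
\end{proposition}

\begin{proof}
Let $I = \{f \in E \mid f(1)=0\}$, and note that $1-\iota$ is strictly positive in $I$. Let $v = w|v|$ be the polar decomposition in $A^{**}$. Then $w_0 = w^*w$ is the support projection of $\pi(1-\iota)$, so it acts as a unit on $\pi(I)$; and $w\pi(I) \subseteq \overline{vA} \subseteq A$.

We have $\pi(\iota e_{11})w = w$ and $0 \le 1-\iota \le 1 - \iota e_{11}$, whence $\pi(I)w=0$. Thus $\pi(f)w$ depends only on $f(1)$. Put $w_i = \pi(\iota e_{i1})w$ for $1 \le i \le n$. Comparing values at $1$, we get
\begin{equation} \label{eq:action}
\pi(f)w_j = \sum_{i=1}^n f(1)_{ij}\, w_i, \qquad w_i^*w_j = \delta_{ij} w_0,
\end{equation}
for $f \in E$ and $1 \le i,j \le n$. In particular $\pi(1-\iota)w_j = 0$, so $w_0w_j=0$ for $j \ge 1$. The second identity in \eqref{eq:action} therefore holds for all $0 \le i,j \le n$, and
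$$\Theta \colon M_{n+1} \otimes I \to A, \qquad \Theta(e_{ij} \otimes b) = w_i \pi(b) w_j^*,$$
is a \sh. Its values lie in $A$ because $w_i\pi(I) \subseteq A$ and $I = I^2$.

Consider the unital \sh
$$\sigma \colon E \to M_{n+1} \otimes E, \qquad \sigma(f) = e_{00} \otimes f + \sum_{i,j=1}^n f(1)_{ij}\, e_{ij} \otimes 1.$$
We have
\begin{equation} \label{eq:compatible}
\pi(f)\Theta(x) = \Theta(\sigma(f)x), \qquad f \in E, \; x \in M_{n+1} \otimes I.
\end{equation}
Indeed, for $x = e_{0l} \otimes b$ both sides equal $\pi(fb)w_l^*$, and for $x = e_{jl} \otimes b$ with $j \ge 1$ this is the first identity in \eqref{eq:action}. Moreover, if $\sigma(f)$ belongs to $M_{n+1} \otimes I$, then $f \in I$, so that $\sigma(f) = e_{00} \otimes f$ and $\Theta(\sigma(f)) = \pi(f)$. It follows that
$$\sigma(f) + x \; \mapsto \; \pi(f) + \Theta(x)$$
is a well defined map from $B = \sigma(E) + M_{n+1} \otimes I$ to $A$. By \eqref{eq:compatible} and its adjoint, it is a unital \sh.

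It remains to identify $B$. There is a unital embedding $\sigma_1 \colon M_n \to M_{n+1} \otimes M_n$ such that $\sigma(f)(1) = \sigma_1(f(1))$, and $M_{n+1} \otimes I$ is the kernel of evaluation at $1$ on $M_{n+1} \otimes E$. Hence
$$B = \{ g \in C([0,1], M_{n+1} \otimes M_n) \mid g(0) \in M_{n+1} \otimes 1, \; g(1) \in \sigma_1(M_n) \}.$$
Take a unitary $U$ with $U\sigma_1(M_n)U^* = 1 \otimes M_n$. Conjugation by a path of unitaries from $1$ to $U$ carries $B$ onto $Z_{n+1,n}$.
\end{proof}

\section{Strongly self-absorbing \Cs s and the cone over $M_n$}
\label{sec:doubling}

We shall keep track of two orthogonal positive contractions in $E$, the \emph{defect} $d$ and the \emph{corner} $c$:
$$d = (1-3\iota)_+, \qquad c = (3\iota-2)_+ \, e_{11}.$$

\begin{lemma} \label{lm:doubling}
There is a unital \sh{} $\mu \colon E \to E \otimes E$ such that
$$\mu(d)^2 \le d \otimes d, \qquad c \otimes d + d \otimes c \le \mu(c).$$
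\end{lemma}

\begin{proof}
The algebra $E \otimes E$ consists of the continuous functions $F \colon [0,1]^2 \to M_n \otimes M_n$ with $F(s,0) \in M_n \otimes 1$ and $F(0,t) \in 1 \otimes M_n$ for all $s,t$. (For such an $F$, the function $F(s,t)-F(s,0)-F(0,t)+F(0,0)$ vanishes on both axes, and so lies in the tensor square of the cone.)

The unitary group of $M_n \otimes M_n$ is path connected. We can therefore choose unitaries $u(s,t)$, for $(s,t) \ne (0,0)$, that depend continuously on $t/(s+t)$, and that equal $1$ when $t \le s/2$ and the flip unitary when $s \le t/2$. Put $\mu(f)(0,0) = f(0) \otimes 1$ and
$$\mu(f)(s,t) = u(s,t) \big( f(\max\{s,t\}) \otimes 1 \big) u(s,t)^*.$$
This function is continuous at the origin because $f(0)$ is a scalar. It equals $f(s) \otimes 1$ when $t \le s/2$ and $1 \otimes f(t)$ when $s \le t/2$. Hence $\mu$ is a unital \sh{} into $E \otimes E$.

As $d$ is scalar and decreasing, $\mu(d)(s,t) = \min\{d(s),d(t)\}$, which gives the first inequality. At a point where $c \otimes d$ is non-zero we have $s > 2/3$ and $t < 1/3$. There $d \otimes c$ vanishes, and $\mu(c)(s,t) = c(s) \otimes 1 \ge c(s) \otimes d(t)$. The points where $d \otimes c$ is non-zero are treated symmetrically, and the second inequality follows.
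\end{proof}

\begin{proposition} \label{prop:drop}
For every strongly self-absorbing \Cs{} $\D$ there is a unital \sh{} $Z_{n+1,n} \to \D$.
\end{proposition}

\begin{proof}
We start with Glimm's standard construction. The irreducible representations of $\D$ are infinite dimensional, so by Kadison's transitivity theorem $M_n$ is a quotient of a sub-\Cs{} of $\D$. The cone $C_0((0,1],M_n)$ is projective, \cite[Theorem~10.2.1]{Loring}, so evaluation at $1$ lifts to a \sh{} from the cone into that sub-\Cs. Its unital extension $\pi \colon E \to \D$ satisfies $\pi(c) \ne 0$, since $c(1) \ne 0$. By (C2) there is $k \ge 0$ such that
\begin{equation} \label{eq:ratio}
\cu{\pi(d)} \le 2^k \cu{\pi(c)}.
\end{equation}

Suppose that $k \ge 1$. Put $a = \pi(d)$, $b = \pi(c)$, and $\pi' = (\pi \otimes \pi) \circ \mu \colon E \to \D \otimes \D$. The elements $b \otimes a$ and $a \otimes b$ are orthogonal, and they have the same Cuntz class because the flip is approximately inner. By Lemma~\ref{lm:doubling} and (C1),
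$$\cu{\pi'(d)} \; \le \; \cu{a \otimes a} \; \le \; 2^k \cu{b \otimes a} \; = \; 2^{k-1} \cu{b \otimes a + a \otimes b} \; \le \; 2^{k-1} \cu{\pi'(c)}.$$
Since $\D \otimes \D \cong \D$, we have lowered $k$ by one in \eqref{eq:ratio}. Repeating this, we arrive at a unital \sh{} $\pi \colon E \to \D$ with $\pi(d) \precsim \pi(c)$.

Let $r = \min\{6\iota,1\}$, so that $1-r = 2(d-\frac12)_+$ and $(re_{11})c = c$. By (C3) there is $v \in \D$ with $v^*v = \pi(1-r)$ and $vv^* \in \overline{\pi(c)\D\pi(c)}$. Then $\pi(re_{11})v=v$, and Proposition~\ref{prop:gluing} applies to $v$ and the \sh{} $f \mapsto \pi(f \circ r)$.
\end{proof}

\begin{theorem}[Winter, \cite{W:ssa}] \label{thm:Zstable}
If $\D$ is strongly self-absorbing, then $\D \otimes \cZ \cong \D$.
\end{theorem}

\begin{proof}
Let $A_k \subseteq \cZ$ be as in Theorem~\ref{thm:JS}. Lemma~\ref{lm:larger} and Proposition~\ref{prop:drop}, with $n \ge p_kq_k$, give unital \sh s $\psi_k \colon A_k \to \D$. For $x \in \bigcup_k A_k$ the sequence $(\psi_k(x))$ is defined for large $k$, and so determines an element of $\D_\infty$. The resulting unital \sh{} is contractive, and hence extends to $\cZ$. Now use Corollary~\ref{cor:absorb}.
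\end{proof}

\section{The Jiang--Su algebra and approximate representations}
\label{sec:main}

A sequence of maps $(\alpha_k)$ is \emph{asymptotically multiplicative} if $\|\alpha_k(ab) - \alpha_k(a)\alpha_k(b)\| \to 0$ for all $a,b$. An \emph{approximate representation} of a unital \Cs{} $A$, of dimensions $(p_k)$, is an asymptotically multiplicative sequence of unital completely positive maps $\alpha_k \colon A \to M_{p_k}$. Dadarlat and Winter observed in \cite[Remark~3.10]{DW} that a quasidiagonal strongly self-absorbing \Cs{} is absorbed by the universal UHF algebra. The next proposition is a counterpart for $\cZ$.

\begin{proposition} \label{prop:coprime}
Let $\D$ be a strongly self-absorbing \Cs. Suppose that $\D$ has approximate representations $(\alpha_k)$ and $(\beta_k)$, of dimensions $(p_k)$ and $(q_k)$, where $p_k$ and $q_k$ are relatively prime for each $k$. Then $\D \cong \cZ$.
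\end{proposition}

\begin{proof}
The maps $\alpha_k \otimes \beta_k$ form an approximate representation of $\D \otimes \D$. Given a finite set $F \subseteq \D$ and $\ep>0$, choose a unitary $u \in \D \otimes \D$ with $\|1 \otimes a - u(a \otimes 1)u^*\| < \ep$ for $a \in F$. There are unitaries $u_k \in M_{p_k} \otimes M_{q_k}$ with $\|u_k - (\alpha_k \otimes \beta_k)(u)\| \to 0$. For large $k$, the element
$$\delta_k(a) = 1 \otimes \beta_k(a) - u_k(\alpha_k(a) \otimes 1)u_k^*$$
then has norm less than $\ep$ for all $a \in F$. As $\D$ is separable, we can pass to a subsequence and choose the unitaries $u_k$ so that $\|\delta_k(a)\| \to 0$ for all $a \in \D$.

Take paths of unitaries $u_k(t)$ from $1$ to $u_k$, and put
$$\gamma_k(a)(t) = u_k(t)(\alpha_k(a) \otimes 1)u_k(t)^* + t\,\delta_k(a), \qquad t \in [0,1].$$
The values at the end-points are $\alpha_k(a) \otimes 1$ and $1 \otimes \beta_k(a)$, so $\gamma_k$ maps $\D$ into $Z_{p_k,q_k}$. The maps $\gamma_k$ are linear, unital, $^*$-preserving, of norm at most $3$, and asymptotically multiplicative. Composing them with the \sh s $Z_{p_k,q_k} \to \cZ$ from Lemma~\ref{lm:larger}, we obtain a unital \sh{} $\D \to \cZ_\infty$. Hence $\cZ \cong \cZ \otimes \D \cong \D$, by Corollary~\ref{cor:absorb} and Theorem~\ref{thm:Zstable}.
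\end{proof}

\noindent The main theorem, \cite[Theorem~5.5 and Corollary~6.8]{RW}, is now immediate.

\begin{theorem}[R\o rdam--Winter] \label{thm:main}
A unital \Cs{} $\D$ is isomorphic to $\cZ$ if and only if the following hold:
\begin{enumerate}
\item[{\rm (i)}] $\D$ is strongly self-absorbing;
\item[{\rm (ii)}] $\D$ has stable rank one;
\item[{\rm (iii)}] for each natural number $n$, some $x \in W(\D)$ satisfies $nx \le \cu{1_\D} \le (n+1)x$;
\item[{\rm (iv)}] $\D \otimes B \cong B$ for every UHF algebra $B$.
\end{enumerate}
The equivalence persists if {\rm (ii)} and {\rm (iii)} are omitted, or if they are replaced by the requirement that $\D$ be finite and $W(\D)$ almost unperforated.
\end{theorem}

\begin{proof}
Assume (i) and (iv). Then $\D$ embeds unitally into $M_{2^\infty}$. The trace preserving conditional expectations of $M_{2^\infty}$ onto $M_{2^k}$ converge pointwise to the identity, so their restrictions to $\D$ form an approximate representation of dimensions $(2^k)$. In the same way, $M_{3^\infty}$ provides one of dimensions $(3^k)$. By Proposition~\ref{prop:coprime}, $\D \cong \cZ$.

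The converse is, as in \cite{RW}, a list of standard properties of $\cZ$. It is strongly self-absorbing by Theorem~\ref{thm:JS}, and it is finite and absorbed by all UHF algebras by \cite{JS}. Condition (iii), almost unperforation and stable rank one are in \cite[Lemma~4.2, Theorems~4.5 and~6.7]{R:Z}.
\end{proof}

\section{Quasidiagonal strongly self-absorbing \Cs s}
\label{sec:dr}

To reach the characterization by decomposition rank we need one more source of approximate representations. We obtain it by compressing a Fredholm module, a technique that goes back to the existence theorems of Dadarlat and Eilers, \cite{DE}. We use Voiculescu's theorem in the following form, see \cite[Section~7.2]{BO}. If $\rho$ is a faithful unital representation of a separable unital quasidiagonal \Cs{} $A$ on a separable Hilbert space, and $\rho(A)$ contains no non-zero compact operator, then there are finite rank projections $P_k$ increasing to $1$ with $\|[P_k,\rho(a)]\| \to 0$ for all $a \in A$.

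\begin{lemma} \label{lm:index}
Let $A$ be a separable unital quasidiagonal \Cs, and suppose that $\kappa \in KK(A,\C)$ satisfies $\kappa_*([1_A]) = \pm 1$. Then $A$ has approximate representations of dimensions $(p_k)$ and $(p_k+1)$, for some sequence $(p_k)$.
\end{lemma}

\begin{proof}
Represent $\kappa$ by a Fredholm module, see \cite[Chapter~8]{HR}. This consists of unital representations $\rho_0, \rho_1$ of $A$ on separable Hilbert spaces $H_0, H_1$, and an operator $V \colon H_0 \to H_1$ which is unitary and intertwines $\rho_0$ and $\rho_1$ modulo compact operators. Its index is $\kappa_*([1_A])$. Interchanging the two representations if necessary, we can assume that the index is $-1$. After a compact perturbation, $V$ is then an isometry whose range has codimension one. We may thus take $H_1 = H_0 \oplus \C$, with $\rho_1(a) - (\rho_0(a) \oplus 0)$ compact for all $a \in A$.

Add to both $\rho_0$ and $\rho_1$ the same infinite multiple of a faithful unital representation. Voiculescu's theorem now applies to $\rho_0$, and yields projections $P_k$, of ranks $p_k \ge 1$, say. The projections $P_k \oplus 1$ asymptotically commute with $\rho_0(a) \oplus 0$. They converge strongly to $1$, so they asymptotically commute with every compact operator, and hence with $\rho_1(a)$. The compressions of $\rho_0$ by $P_k$ and of $\rho_1$ by $P_k \oplus 1$ are the desired approximate representations.
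\end{proof}

\noindent We can now prove \cite[Theorem~7.6]{RW}.

\begin{theorem}[R\o rdam--Winter] \label{thm:dr}
A unital \Cs{} $\D$ is isomorphic to $\cZ$ if and only if the following hold:
\begin{enumerate}
\item[{\rm (i)}] $\D$ is strongly self-absorbing;
\item[{\rm (ii)}] $\D$ has finite decomposition rank;
\item[{\rm (iii)}] $\D$ is $KK$-equivalent to $\C$.
\end{enumerate}
The equivalence persists if {\rm (ii)} is weakened to quasidiagonality of $\D$.
\end{theorem}

\begin{proof}
The algebra $\cZ$ satisfies (i) and (iii) by Theorem~\ref{thm:JS} and \cite{JS}, and it satisfies (ii) by \cite{KW} and \cite{W:sub}. Finite decomposition rank implies quasidiagonality by \cite[Section~5]{KW}.

Suppose that $\D$ is quasidiagonal and satisfies (i) and (iii), and let $\kappa \in KK(\D,\C)$ be invertible. Then $\kappa_* \colon K_0(\D) \to \Z$ is an isomorphism. Let $g$ generate $K_0(\D)$, and write $[1_\D] = mg$. Let $\varphi \colon \D \to \D \otimes \D$ be an isomorphism that is approximately unitarily equivalent to the first factor embedding. In terms of the external product on $K_0$ (cf.\ \cite[Section~5]{TW}),
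$$\varphi_*(g) = g \times [1_\D] = m\,(g \times g).$$
Since $\varphi_*(g)$ generates $K_0(\D \otimes \D) \cong \Z$, this forces $m = \pm 1$. Thus $\kappa_*([1_\D]) = \pm 1$, and $\D \cong \cZ$ by Lemma~\ref{lm:index} and Proposition~\ref{prop:coprime}.
\end{proof}

\begin{remarks}
The proof of Theorem~\ref{thm:main} uses condition (iv) only to embed $\D$ unitally into two UHF algebras of relatively prime types. Such embeddings also arise, by evaluating at the end-points, from a unital embedding of $\D$ into $Z_{p,q}$ with $p$ and $q$ relatively prime supernatural numbers. The same argument therefore proves \cite[Proposition~3.5]{RW}.

The description of $\cZ$ as a stationary inductive limit, \cite[Theorem~3.4]{RW}, and the cancellation theorem, \cite[Theorem~4.3]{RW}, are separate results. They are neither used nor reproved here.
\end{remarks}

\end{document}
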